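\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ev}{\mathrm e}
\newcommand{\od}{\mathrm o}
\newcommand{\arm}{\mathsf a}
\newcommand{\leg}{\mathsf l}

\begin{document}

\title{Vanishing integrals of Macdonald polynomials and $2$-cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rains and Vazirani found two Koornwinder densities against which a Macdonald
polynomial integrates to zero unless its diagram is tiled by vertical,
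respectively horizontal, dominoes. Lee, Rains and Warnaar conjectured a
two-parameter extension in which arbitrary domino tilings are allowed. We
prove the two new evaluations in their conjecture, and show that the rest of
it is false: for distinct $q,t\in(0,1)$, exactly four Koornwinder densities
have this vanishing property in every dimension. We also prove the Littlewood
identities and the branching rule that they conjectured. The proofs locate the
zeros and poles of the $n$-dimensional integral as a rational function of
$t^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The average of a Schur function $s_\lambda$ over the compact symplectic group
is zero unless $\lambda=\mu^2$, that is, unless the diagram of $\lambda$ is
tiled by vertical dominoes. For the orthogonal group one needs $\lambda=2\mu$,
a tiling by horizontal dominoes. To pass to Macdonald polynomials
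$P_\lambda=P_\lambda(;q,t)$, one replaces Haar measure by the Koornwinder
integral
\[
I^{(n)}(f;t_0,t_1,t_2,t_3)\propto
\int f(z_1^{\pm1},\dots,z_n^{\pm1})
\prod_{i}\frac{(z_i^{\pm2};q)}{\prod_{r=0}^3(t_rz_i^{\pm1};q)}
\prod_{i<j}\frac{(z_i^{\pm1}z_j^{\pm1};q)}{(tz_i^{\pm1}z_j^{\pm1};q)}
\prod_i\frac{dz_i}{z_i},
\]
normalized by $I^{(n)}(1)=1$. The integral is over the unit torus when all
parameters lie in the unit disc, and it continues analytically to
$|t_0t_1t_2t_3|<1$.

\begin{thm*}[Rains and Vazirani \cite{RV}]
The integral $I^{(n)}(P_\lambda;\pm\sqrt t,\pm\sqrt{qt})$ is zero unless
$\lambda$ has the form $\mu^2$.
\end{thm*}

The same paper obtains an orthogonal counterpart, with parameters
$\pm1,\pm\sqrt t$, by duality. Both results had been conjectured in
\cite{R05}. They have since been refined at $q=0$ \cite{V}, lifted to the
elliptic level \cite{R12,R18}, and applied to bounded Littlewood identities
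\cite{RW}.

Lee, Rains and Warnaar \cite[Conjecture 9.2]{LRW} proposed a family containing
both densities. They conjectured that, for all $a$ and $b$, the integral
$I^{(n)}(P_\lambda;\pm\sqrt a,\pm\sqrt b)$ vanishes unless $\lambda$ has some
domino tiling, or equivalently has empty $2$-core. They also predicted its
value for $(a,b)=(q,t)$ and $(1,qt)$. In the Schur case $q=t$, where Pfaffians
are available, they proved the vanishing, and Albion \cite{A} proved the two
evaluations. We settle the conjecture as follows.

\begin{thm*}
Let $0<q,t<1$ with $q\ne t$, and let $|t_0t_1t_2t_3|<1$. Then
$I^{(n)}(P_\lambda;t_0,t_1,t_2,t_3)$ vanishes for every $n$ and every
$\lambda$ with nonempty $2$-core if and only if the parameters are, in some
order, $\pm\sqrt a,\pm\sqrt b$ with
\[
\{a,b\}=\{t,qt\},\quad\{1,t\},\quad\{q,t\}\quad\text{or}\quad\{1,qt\}.
\]
In the last two cases the integral has the value predicted in \cite{LRW}.
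\end{thm*}

The vanishing is proved in section \ref{sec-vanish}, by an argument that
includes the theorem of Rains and Vazirani, and the values are computed in
section \ref{sec-values}. Both hold for all $|q|,|t|<1$. They imply the
Littlewood identities of \cite[Conjectures 9.4 and 9.5]{LRW}. The converse is
proved in section \ref{sec-other}. For instance, for every $n\ge2$ the
integral $I^{(n)}(P_{321};\pm\sqrt t,\pm\sqrt b)$ is a nonzero multiple of
\[
(q-t)(b-1)(b-q)(b-qt).
\]

The integral is the coefficient of the trivial Koornwinder polynomial in
$P_\lambda$. When $\lambda$ is a rectangle and the parameters are
$\pm\sqrt q,\pm\sqrt t$, all of the other coefficients were predicted in
\cite[Conjecture 1.4]{LRW}. We prove this branching rule in section
\ref{sec-branch}.

The proof in \cite{RV} uses the affine Hecke algebra. We start instead from
Rains's theorem \cite{R05} that $I^{(n)}(f)$ is a rational function of
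$T=t^n$. Its possible poles were listed in \cite{R18}. We show that at the
four special points many of these poles are absent and many zeros appear, so
that a count of degrees forces the function to vanish.

\section{Conventions and Notation}\label{sec-not}

We follow \cite{M} for symmetric functions, and write
$(x;q)=\prod_{k\ge0}(1-xq^k)$. Multiple arguments and exponents $\pm1$
indicate products. Unless stated otherwise, $q$ and $t$ are indeterminates and
scalars lie in an algebraic closure $\F$ of $\mathbb Q(q,t)$. A bar inverts
$q$, $t$ and all other parameters. In a plethystic substitution $f[X]$, the
value $p_k[X]$ is obtained by raising every variable and parameter in the
alphabet $X$ to the $k$th power, before any specialization.

\subsection{Cells}
Put
\[
q_1=q,\quad q_2=1/t,\quad\kappa=q_1q_2,\quad
M=(1-q_1)(1-q_2),\quad M_+=(1+q_1)(1+q_2).
\]
We identify $(i,j)\in\mathbb Z^2$ with the monomial $q_1^{j-1}q_2^{i-1}$, and
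call it a \emph{cell} if $i,j\ge1$. A partition is then a finite set of cells
closed under taking divisors. A monomial is \emph{even} or \emph{odd}
according to its total degree. For a Laurent polynomial $F=\sum n_ww$ with
integer coefficients, we write $F^\ev$ and $F^\od$ for its even and odd parts,
$[w]F=n_w$, and $\{F\}=\prod(1-w)^{n_w}$. The \emph{rank} of $F$ is
$\sum n_w$.

Let $\arm=\lambda_i-j$ and $\leg=\lambda'_j-i$ be the arm and leg of
$(i,j)\in\lambda$. Put $B_\lambda=\sum_{\xi\in\lambda}\xi$ and
$B^{[2]}_\lambda=\sum_{\xi\in\lambda}\xi^2$. We need three further sums:
\begin{align}
D_\lambda&=\sum_{\xi\text{ addable}}\xi-\kappa\sum_{\eta\text{ removable}}\eta
=1-MB_\lambda,\label{eq-D}\\
\cT_\lambda&=\sum_{(i,j)\in\lambda}
\bigl(q^{\arm+1}t^{\leg}+q^{-\arm}t^{-\leg-1}\bigr)
=\kappa B_\lambda+\bar B_\lambda-MB_\lambda\bar B_\lambda,\label{eq-T}\\
\cC_\lambda&=\sum_{(i,j)\in\lambda}q_1^{\lambda_i+j-2}q_2^{\lambda'_j+i-2}
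=\kappa^{-1}\bigl(\tfrac12MB_\lambda^2+\tfrac12M_+B^{[2]}_\lambda-B_\lambda\bigr).
\label{eq-C}
\end{align}
The first identity telescopes. The second is the tangent character of the
Hilbert scheme of points \cite[Chapter 5]{N}. For the third, take
$m\ge\ell(\lambda)$ and $y_i=q_1^{\lambda_i}q_2^{i-1}$ for $i\le m$. Summing
along rows gives
\[
(1-q_1)\kappa\,\cC_\lambda=q_2^mp_1(y)-q_2p_2(y)+(1-q_2)e_2(y),
\]
and one substitutes $\sum y_i=(1-q_2^m)/(1-q_2)-(1-q_1)B_\lambda$. The
$C$-symbols of \cite{R05,RV} are
\[
C^0_\lambda(x)=\{xB_\lambda\},\qquad
C^-_\lambda(x)=\prod_{(i,j)\in\lambda}(1-xq^\arm t^\leg),\qquad
C^+_\lambda(x)=\{qx\,\cC_\lambda\}.
\]

Let $\delta(\lambda)$ be the number of even cells of $\lambda$ minus the
number of odd cells. It is unchanged by removing a domino and is nonzero on
nonempty staircases. Thus $\lambda$ has empty $2$-core exactly when
$\delta(\lambda)=0$, and we then call $\lambda$ \emph{balanced}. At
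$q_1=q_2=-1$ we have $\cC_\lambda=2\delta^2-\delta$. In particular, exactly
half the cells of a balanced partition have $\arm+\leg$ even. We write
$\pi^\ev_\lambda$ and $\pi^\od_\lambda$ for the products of the even and of
the odd cells of $\lambda$.

\subsection{The lifted Koornwinder integral}
There is a functional $I(f)=I(f;T;t_0,t_1,t_2,t_3)$ on symmetric functions,
rational in all parameters and symmetric in the $t_r$, which equals $I^{(n)}$
at $T=t^n$ for generic $t_r$ \cite{R05}. When we specialize the $t_r$ in $I$,
we do so with $T$ generic. Put
\[
\tau_r=t_r/\sqrt t,\qquad Z=T^2\tau_0\tau_1\tau_2\tau_3,\qquad
\Gamma_\mu=C^0_\mu(T,T\tau_0\tau_1,T\tau_0\tau_2,T\tau_0\tau_3),
\]
and attach to a partition $\nu$ and a parameter $s$ the alphabet
\[
X_\nu=X^+_\nu+\overline{X^+_\nu},\qquad X^+_\nu=s\,\frac{1-TD_\nu}{1-t}.
\]
For $T=t^n$ and $\ell(\nu)\le n$ it consists of the letters
$(sq^{\nu_i}t^{n-i})^{\pm1}$. We use the following results of
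\cite[Sections 3 and 5--7]{R05}, which build on \cite{O}.

\begin{enumerate}
\item[(R1)] The lifted interpolation polynomial $P^*_\mu=P^*_\mu(;T,s)$ is
$P_\mu$ plus a combination of the $P_\nu$ with $\nu\subsetneq\mu$
\cite[Theorem 6.16]{R05}. We have $P^*_\mu[X_\nu]=0$ unless $\mu\subset\nu$,
and $P^*_\mu[X_\mu]$ is $C^+_\mu(s^2T^2/t^2)$ times a unit of
$\F[s^{\pm1},T^{\pm1}]$. The coefficients of $P^*_\mu$ lie in this ring. (The
last point reduces to the case $T=t^n$, since changing $T$ with $sT$ fixed
translates every $X_\nu$ by the same alphabet.)

\item[(R2)] $I(P^*_\mu(;T,t_0))$ is $\Gamma_\mu/C^0_\mu(Z)$ times a unit of
$\F[t_0^{\pm1},T^{\pm1}]$.

\item[(R3)] For $S\subset\{0,1,2,3\}$ of even size, $I(f)$ is unchanged by the
simultaneous substitutions \cite[Corollary 7.6]{R05}, \cite{R18}
\[
T\mapsto T_S:=T\prod_{r\in S}\tau_r,\qquad
\tau_r\mapsto\tau_r^{-1}\ (r\in S),\qquad
f\mapsto f\Bigl[X+\sum_{r\in S}\frac{t_r-t/t_r}{1-t}\Bigr].
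\]
These fix $Z$. The functional $I$ is also unchanged when $q,t,T,t_0,\dots,t_3$
are all inverted.

\item[(R4)] $I$ is regular at $T=0$, where it is the Gaussian functional under
which the $p_k$ are independent with variance $k(1-q^k)/(1-t^k)$, and
\[
I(p_{2k-1})=\frac{\sum_rt_r^{2k-1}}{1-t^{2k-1}},\qquad
I(p_{2k})=\frac{\sum_rt_r^{2k}-(1+q^k)(1+t^k)}{1-t^{2k}}.
\]

\item[(R5)] The lifted Koornwinder polynomials $\tilde K_\mu$ are orthogonal
for $I$. They are given by
\[
\tilde K_\mu=\sum_{\nu\subset\mu}
\frac{P^*_\nu[X_\mu]}{P^*_\nu[X_\nu]}\,\frac{k_\mu}{k_\nu}\,P^*_\nu(;T,t_0),
\qquad
k_\mu=\frac{(t_0T/t)^{-|\mu|}t^{n(\mu)}\Gamma_\mu}{C^-_\mu(t)\,C^+_\mu(Z/q)},
\]
where $s^2=t_0t_1t_2t_3/q$ in the first fraction. One has $\bar k_\mu=k_\mu$.
\end{enumerate}

As observed in \cite{R18}, (R1) and (R2) show that
$C^0_\lambda(Z)I(P_\lambda)$ is a Laurent polynomial in $T$ and the $t_r$. By
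(R3) and (R4) it is a polynomial in $T$ of degree at most $2|\lambda|$. It can
therefore be interpolated from its values at $T=t^n$, which are holomorphic
when the parameters lie in the unit disc. Hence it is also a polynomial in the
$t_r$, with coefficients regular for $0<|q|,|t|<1$. At $T=t^n$ only those
$\mu$ with $\ell(\mu)\le n$ contribute in (R2), which gives the continuation
of $I^{(n)}$ to $|t_0t_1t_2t_3|<1$.

\section{Four vanishing integrals}\label{sec-vanish}

Fix $\theta\in\{q_1,q_2,\kappa\}$. Call a cell \emph{white} if it equals
$\eta^2$ or $\theta\eta^2$ for some cell $\eta$, and \emph{black} otherwise.
In the three cases the white cells are, respectively, those in odd-numbered
rows, those in odd-numbered columns, and the even cells. Put
\[
R_\lambda(T)=\prod_{\xi\in\lambda\text{ white}}(1-T^2\xi)\Big/
\prod_{\xi\in\lambda\text{ black}}(1-\theta T^2\xi).
\]

\begin{thm}\label{thm-vanish}
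There are scalars $c_\lambda,c'_\lambda,c''_\lambda$ such that
\begin{align}
I(P_\lambda;T;\pm\sqrt t,\pm\sqrt{\theta t})&=c_\lambda R_\lambda(T),
\label{eq-v1}\\
I(P_\lambda;T;\pm1,\pm\sqrt{qt})
&=\frac{c'_\lambda+c''_\lambda T}{1+T}\,R_\lambda(T)\qquad(\theta=\kappa).
\label{eq-v2}
\end{align}
They are zero unless $\lambda$ has equally many white and black cells. For
$\theta=q_1,q_2,\kappa$ this means, respectively, that $\lambda=\mu^2$, that
$\lambda=2\mu$, and that $\lambda$ has empty $2$-core.
\end{thm}

We need two lemmas. Say that an alphabet has \emph{type} $q_1^mq_2^n$ if it
has the form
\[
x_1+\dots+x_n+\frac{q-1}{1-t}(y_1+\dots+y_m).
\]
Types multiply when alphabets are added, and are preserved by the bar.
Moreover, $P_\lambda$ vanishes on any alphabet whose type is a cell of
$\lambda$. Indeed, in the expansion
$\sum_\mu P_\mu(x)P_{\lambda/\mu}[\frac{q-1}{1-t}y]$ a nonzero term needs
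$\ell(\mu)\le n$ and, by Macdonald's duality, $\lambda_i-\mu_i\le m$ for all
$i$. This gives $\lambda_{n+1}\le m$.

If the cell $\eta=q_1^mq_2^n$ is not in $\nu$, then
\[
D_\nu-\eta=(1-q_2)\sum_{i\le n}q_1^{\nu_i}q_2^{i-1}
+(1-q_1)\sum_{j\le m}q_1^{j-1}q_2^{\max(n,\nu'_j)}.
\]
Consequently, for any letter $y$,
\begin{equation}\label{eq-type}
y\,\frac{\eta-D_\nu}{1-t}\ \text{ has type $\eta$ whenever }\eta\notin\nu.
\end{equation}

\begin{lem}\label{lem-zero}
Let $E$ have type $\alpha$, and let $\eta$ be a cell with
$\alpha\eta^2\in\lambda$. Then the expansion of $P_\lambda[X+E]$ in the
$P^*_\mu(;1/\eta,s)$ involves only partitions $\mu$ containing $\eta$.
\end{lem}

\begin{proof}
The coefficients are Laurent polynomials in $s$, so we may take $s$ generic.
If $\eta\notin\nu$, then $X_\nu+E$ has type $\alpha\eta^2$ by \eqref{eq-type},
so $P_\lambda[X_\nu+E]=0$. A minimal $\nu\not\ni\eta$ occurring in the
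expansion would therefore contradict (R1).
\end{proof}

\begin{lem}\label{lem-local}
Specialize the parameters so that every $\tau_r^2$ is a cell and
$\tau_0\tau_1\tau_2\tau_3=\theta$. Let $T_0$ be a value of $T$ at which
$1/T_S$ is a cell for some $S$ of even size. Then $I(P_\lambda)$ is regular at
$T_0$, and it vanishes there if $T_0^{-2}\in\lambda$.
\end{lem}

\begin{proof}
Regard $T$ and the $\tau_r$ as five independent variables, and let
$\mathfrak p$ be the point in question. At $\mathfrak p$, write $\eta=1/T_S$
and $\alpha=\prod_{r\in S}\tau_r^2$, so that $T_0^{-2}=\alpha\eta^2$. Apply
(R3) for $S$, expand by (R1), and integrate by (R2). This gives
\[
I(P_\lambda)=\sum_{\mu\subset\lambda}g_\mu\frac{C^0_\mu(T_S)}{C^0_\mu(Z)}
\]
with Laurent polynomials $g_\mu$. Let $U$ be the sum of the terms with
$\eta\notin\mu$. Every other term contains the factor $A=1-\eta T_S$. At
$\mathfrak p$ the alphabet added in (R3) has type $\alpha$, by \eqref{eq-type}
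with $\nu=0$. So if $T_0^{-2}\in\lambda$, Lemma \ref{lem-zero} shows that every
$g_\mu$ occurring in $U$ vanishes at $\mathfrak p$. This proves the lemma when
$C^0_\lambda(Z)\ne0$ at $\mathfrak p$.

Otherwise exactly one factor $\Pi=1-\xi Z$ of $C^0_\lambda(Z)$ vanishes there,
and $\xi=\alpha\eta^2/\theta$ is a cell. As $\theta$ is squarefree,
$\eta'=\alpha\eta/\theta$ is also a cell. Let $S'$ be the complement of $S$.
Since $T_ST_{S'}=Z$, we have $1/T_{S'}=\eta'$ at $\mathfrak p$. Define $U'$
and $A'$ from $S'$ and $\eta'$ as above. A partition that omits $\eta$ or
$\eta'$ also omits $\xi=\eta\eta'$. Hence
\[
I(P_\lambda)=U+AV/\Pi=U'+A'V'/\Pi,\qquad \Pi=A+A'-AA',
\]
with $U,U',V,V'$ regular at $\mathfrak p$. The differentials $dA$ and $dA'$
are linearly independent at $\mathfrak p$. Differentiating
$\Pi(U-U')+AV-A'V'=0$ therefore gives $V=U'-U$ at $\mathfrak p$.

On the line where only $T$ varies we have $A=A'=1-T/T_0$, so
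$I(P_\lambda)=U+V/(2-A)$ there. This is regular at $T_0$, with value
$(U+U')/2$. Both $U$ and $U'$ vanish at $\mathfrak p$ if
$T_0^{-2}\in\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-vanish}]
In \eqref{eq-v1} the $\tau_r$ are $\pm1,\pm\sqrt\theta$, and $T_S/T$ takes the
values $\pm1,\pm\sqrt\theta$. So Lemma \ref{lem-local} applies whenever
$T_0^{-2}$ is a white cell. In \eqref{eq-v2} the $\tau_r$ are
$\pm\sqrt{q_2},\pm\sqrt{q_1}$, and $T_S/T$ takes the values
$1,-q_1,-q_2,\pm\sqrt\kappa$. The lemma again applies whenever $T_0^{-2}$ is
white, except at $T_0=-1$.

Both integrals are regular at $T=0$ and $T=\infty$, and have at most simple
poles, at $T^{-2}=\theta\xi$ with $\xi\in\lambda$. If $\xi$ is white then so
is $\theta\xi$, and the pole is absent. Let $w$ and $b$ be the numbers of white
and black cells of $\lambda$. The lemma shows that the first integral is
$R_\lambda$ times a polynomial of degree at most $2(b-w)$. Likewise the second
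is $R_\lambda/(1+T)$ times a polynomial of degree at most $2(b-w)+1$. This
proves the theorem when $w\ge b$, which always holds if $\theta\ne\kappa$.

Let $\theta=\kappa$. At $T=t^n$ we have $Z=qt^{2n-1}$ and no denominator
vanishes, so $I$ specializes to $I^{(n)}$. Suppose that $w<b$ and
$2n\ge\ell(\lambda)$. Then $\delta(\lambda+1^{2n})=-\delta(\lambda)>0$. Since
$e_{2n}=1$ on the alphabet $z_1^{\pm1},\dots,z_n^{\pm1}$, we get
$I^{(n)}(P_\lambda)=I^{(n)}(P_{\lambda+1^{2n}})=0$. This holds for all large
$n$, so $I(P_\lambda)=0$.
\end{proof}

\begin{rem}
For $\theta=q_1$ we may again put $T=t^n$, and recover the symplectic theorem
of \cite{RV}. For $\theta=q_2$ the point $T=t^n$ can fall under the second
case of Lemma \ref{lem-local}. The value $(U+U')/2$ is then the average over
the two components of the orthogonal group that appears in \cite{RV}.
\end{rem}

\section{The nonzero values}\label{sec-values}

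The constants for $\theta=q_1,q_2$ are known \cite{R05,RV}, so from now on
$\theta=\kappa$. Put
\[
\Omega_\lambda=t^{n(\lambda)}
\frac{\prod_{\arm+\leg\text{ even}}(q^{-\arm}t^{-\leg}-q)}
     {\prod_{\arm+\leg\text{ odd}}(1-q^{\arm}t^{\leg+1})},
\qquad \varpi_\lambda=\pi^\ev_\lambda/\pi^\od_\lambda,
\]
the products being over the cells of $\lambda$.

\begin{thm}\label{thm-values}
If $\lambda$ has empty $2$-core, then
\begin{align*}
I(P_\lambda;T;\pm\sqrt q,\pm\sqrt t)
&=\pi^\od_\lambda\,\Omega_\lambda\,
\frac{\prod_{(i,j)\in\lambda,\ i+j\text{ even}}(1-q^{j-1}t^{1-i}T^2)}
     {\prod_{(i,j)\in\lambda,\ i+j\text{ odd}}(1-q^{j}t^{-i}T^2)},\\
I(P_\lambda;T;\pm1,\pm\sqrt{qt})
&=\frac{\varpi_\lambda+\varpi_\lambda^{-1}T}{1+T}\,
I(P_\lambda;T;\pm\sqrt q,\pm\sqrt t).
\end{align*}
Setting $T=t^n$ gives the integrals $I^{(n)}$.
\end{thm}

\begin{proof}
Let $L_0,L_\infty$ be the values of the first functional at $T=0,\infty$, and
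let $L'_0,L'_\infty$ be those of the second. By (R4), the odd power sums have
mean zero under $L_0$ and $L'_0$, while $p_{2k}$ has mean
$\mp(1-q^k)/(1+t^k)$ respectively. Inverting $q$ and $t$ multiplies this mean
by $-\kappa^{-k}$, and the variance of $p_k$ by $\kappa^{-k}$. So in degree
$2d$ we have
\begin{equation}\label{eq-inf}
L_\infty=\kappa^{-d}L'_0,\qquad L'_\infty=\kappa^{-d}L_0.
\end{equation}
For balanced $\lambda$ we have
$R_\lambda(\infty)=\kappa^{-|\lambda|/2}\varpi_\lambda$. It follows that
$c'_\lambda=\varpi_\lambda c_\lambda$ and
$c''_\lambda=\varpi_\lambda^{-1}c_\lambda$. It remains to prove that
$c_\lambda=\pi^\od_\lambda\Omega_\lambda$. As in \cite{R05,RV}, we use the
Pieri rule.

\emph{A recurrence.} Put $H_\lambda=t^{-n(\lambda)}C^-_\lambda(t)P_\lambda$.
Fix a partition $\nu$, let $\xi$ and $\eta$ range over its addable and
removable cells, and put $Y(z)=\prod_\xi(z-\xi)/\prod_\eta(z-\kappa\eta)$. Note
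that $Y(0)=-1$. In the form given to it by Garsia and Tesler \cite{GT}, the
Pieri rule and its adjoint read
\begin{align*}
(1-t)p_1H_\nu&=\sum_\xi H_{\nu+\xi}\Res_{z=\xi}\frac1{zY(z)},\\
(1-q)\frac{\partial H_\nu}{\partial p_1}
&=-t\sum_\eta H_{\nu-\eta}\Res_{z=\eta}\frac{Y(\kappa z)}z.
\end{align*}
Gaussian integration by parts shows that both $h_\lambda=L_0(H_\lambda)$ and
$h_\lambda=L'_0(H_\lambda)=\varpi_\lambda L_0(H_\lambda)$ satisfy
\begin{equation}\label{eq-rec}
\sum_\xi h_{\nu+\xi}\Res_{z=\xi}\frac1{zY(z)}
+t\sum_\eta h_{\nu-\eta}\Res_{z=\eta}\frac{Y(\kappa z)}z=0.
\end{equation}

\emph{The claimed values satisfy it.} These values are
$h_\lambda=(-t)^{|\lambda|/2}\pi_\lambda W_\lambda$ for balanced $\lambda$, and
zero otherwise, where $W_\lambda=\{\cT_\lambda^\od\}$ and $\pi$ is $\pi^\od$
or $\pi^\ev$. Every term of \eqref{eq-rec} is zero unless $\delta(\nu)=\pm1$.
In that case the terms that remain add a cell of one parity or remove a cell
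of the other. Write $Y=Y_+Y_-$, where $Y_+$ collects the factors of the parity
being added, and let $d_\pm=\deg Y_\pm$. Then $d_++d_-=1$. Evaluating
\eqref{eq-D} at $q_1=q_2=-1$ gives $d_-=-1$ if $\delta(\nu)=1$, and $d_-=-2$ if
$\delta(\nu)=-1$. By \eqref{eq-T},
\[
\cT_{\nu+\xi}-\cT_\nu=\xi^{-1}D_\nu+\kappa\xi\bar D_\nu-M,\qquad
\cT_\nu-\cT_{\nu-\eta}=\eta^{-1}D_\nu+\kappa\eta\bar D_\nu+M.
\]
Taking odd parts, we obtain for the relevant cells
\[
\frac{W_{\nu+\xi}}{W_\nu}
=\frac{M\,Y_-(\xi)Y_-(\kappa\xi)}{\xi^{d_-}Y_-(0)},\qquad
\frac{W_{\nu-\eta}}{W_\nu}
=\frac{M\,\eta^{d_+}Y_+(0)}{Y_+(\eta)Y_+(\kappa\eta)}.
\]
Also $\pi_{\nu+\xi}=\xi^k\pi_\nu$ and $\pi_{\nu-\eta}=\eta^{k-1}\pi_\nu$ for a
single $k\in\{0,1\}$. The left side of \eqref{eq-rec} is therefore
$(-t)^{(|\nu|+1)/2}\pi_\nu W_\nu M/Y_-(0)$ times the sum of the residues of
\[
z^{k-1-d_-}\,Y_-(\kappa z)/Y_+(z)
\]
at its nonzero finite poles. This function is regular at $0$ and has degree
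$k+d_--2\le-2$, so the sum is zero.

\emph{Uniqueness.} Let $x_\lambda$ be $c_\lambda$ minus its claimed value, and
suppose that $x_\lambda=0$ for $|\lambda|<d$, where $d\ge1$. Write
$p_1P_\nu=\sum_\xi\psi_{\nu,\xi}P_{\nu+\xi}$. Since $x$ is supported on
balanced partitions, the two instances of \eqref{eq-rec} give, for every $\nu$
of size $d-1$,
\[
\sum_\xi\psi_{\nu,\xi}\,x_{\nu+\xi}=0,\qquad
\sum_\xi\psi_{\nu,\xi}\,\frac{\xi^{\pm1}-1}{q-1}\,x_{\nu+\xi}=0,
\]
with a sign depending only on $\nu$. It suffices to show that this system has
only the zero solution after setting $t=q$ and then $q=1$. Let
$\mathcal D=\sum_kkp_{k+1}\partial/\partial p_k$, so that
$\mathcal Ds_\nu=\sum(j-i)s_{\nu+(i,j)}$. The specialized system says that the
functional $s_\lambda\mapsto x_\lambda$ in degree $d$ kills the images of
$p_1$ and of $\mathcal D$. Since
$kp_{k+1}f=\mathcal D(p_kf)-p_k\mathcal Df$, it kills the multiples of every
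$p_k$, by induction on $k$. Hence it is zero.
\end{proof}

\begin{cor}
With sums over partitions with empty $2$-core,
\begin{align*}
\sum_\lambda\pi^\ev_\lambda\Omega_\lambda\,Q_\lambda(y;q,t)
&=\prod_i\frac{(ty_i^2;q^2)}{(y_i^2;q^2)}
\prod_{i<j}\frac{(ty_iy_j;q)}{(y_iy_j;q)},\\
\sum_\lambda\pi^\od_\lambda\Omega_\lambda\,Q_\lambda(y;q,t)
&=\prod_i\frac{(qty_i^2;q^2)}{(qy_i^2;q^2)}
\prod_{i<j}\frac{(ty_iy_j;q)}{(y_iy_j;q)}.
\end{align*}
\end{cor}

\begin{proof}
Apply the Gaussian functionals $L'_0$ and $L_0$ to the Cauchy identity
$\sum_\lambda P_\lambda Q_\lambda(y)
=\exp\sum_k\frac{1-t^k}{1-q^k}\frac{p_k\,p_k(y)}k$.
\end{proof}

\begin{rem}
This is \cite[Conjecture 9.5]{LRW}. By \cite[Proposition 4.9]{RW}, the
coefficient of $P_{\lambda'}(y;t,q)$ in
$(y_1\cdots y_m)^nK_{n^m}(y;t,q;t_0,t_1,t_2,t_3)$, where $K$ is the
Koornwinder polynomial, is $(-1)^{|\lambda|}I^{(n)}(P_\lambda)$. So Theorems
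\ref{thm-vanish} and \ref{thm-values} also give the bounded identities of
\cite[Conjecture 9.4]{LRW}.
\end{rem}

\section{Other parameters}\label{sec-other}

\begin{thm}\label{thm-other}
Let $q\ne t$ be complex numbers with $0<|q|,|t|<1$, and let
$|t_0t_1t_2t_3|<1$. If all four $t_r$ are zero, assume also that
\begin{equation}\label{eq-exc}
(1+qt)(1+qt+q^2t^2)+qt(q+t)\ne0,
\end{equation}
which is automatic for positive $q,t$. Suppose that, for infinitely many $n$,
we have $I^{(n)}(P_\lambda)=0$ whenever $|\lambda|\in\{1,3\}$ or
$\lambda=(3,2,1)$. Then the parameters are, in some order, one of the four
quadruples in Theorem \ref{thm-vanish}.
\end{thm}

\begin{proof}
Letting $n\to\infty$ in $I^{(n)}(p_1)=I^{(n)}(p_3)=0$ gives
$\sum t_r=\sum t_r^3=0$, by (R4). So the $\tau_r$ have the form
$\pm\sqrt x,\pm\sqrt y$, and $Z=xyT^2$. We must show that $\{x,y\}$ is
$\{1,q_1\}$, $\{1,q_2\}$, $\{1,\kappa\}$ or $\{q_1,q_2\}$. We first study the
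integral of $J=C^-_{321}(t)P_{321}$ with $q,t,x,y$ generic.

\emph{A specialization of $J$.} Let $F$ be the cubic symmetric function
obtained from $J$ by $p_{2k-1}\mapsto0$ and
$p_{2k}\mapsto2t^kp_k/(1-t^{2k})$. For $\xi\in\{1,q_1^2,q_2^2\}$, the value
$F[\xi v-v]$ is a value of $J$ on an alphabet of type $\xi$, and so is zero.
Thus $F[u-v]=\gamma(u-v)(u-q_1^2v)(u-q_2^2v)$ for some scalar $\gamma$.
Equivalently,
\[
F=\gamma(s_3+\chi s_{21}+\kappa^2s_{111}),\qquad\chi=q_1^2+q_2^2.
\]
To find $\gamma$, take the four variables $\pm\sqrt u,\pm\sqrt v$. There
\[
J=F[(1-t^2)(u+v)/t]=\gamma t^{-5}(1-t^2)^2(1-q^2t^4)\,uv(u+v).
\]
On the other hand $e_1=e_3=0$ and $P_{2211}=e_2e_4=-uv(u+v)$. The Pieri rules
for $e_3^2$ and $e_1P_{221}$ give
\begin{align*}
0&=P_{222}+\frac{(1-q)(1+t)}{1-qt}P_{2211},\\
0&=P_{321}+\frac{(1-q)(1+t+t^2)}{1-qt^2}P_{222}
+\frac{(1-q)(1+t)(1-q^2t)(1-qt^4)}{(1-qt)(1-qt^2)(1-q^2t^3)}P_{2211}.
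\end{align*}
Hence
\[
P_{321}=\frac{(t-q)(1-q)(1+t)^2(1+qt^2)}{(1-qt^2)(1-q^2t^3)}P_{2211},
\]
and comparison gives $\gamma=t^5(q-t)(1-q)(1-t)$.

\emph{The integral of $J$.} Here $\Gamma_\mu$ is divisible by
$\{ZB^{[2]}_\mu\}$, so the factors of $C^0_\mu(Z)$ from the cells
$1,q_1^2,q_2^2$ cancel in (R2). By Lemma \ref{lem-zero} with $E=0$, the
integral vanishes when $1/T\in\{1,q_1,q_2\}$. Therefore
\begin{equation}\label{eq-N}
I(J)=\gamma\,\frac{(1-T)(1-q_1T)(1-q_2T)}{(1-q_1Z)(1-q_2Z)(1-\kappa Z)}\,
N(T,x,y),
\end{equation}
where $N$ is a polynomial, symmetric in $x,y$ and of degree at most $3$ in
$T$. By interpolation, as in section \ref{sec-not}, its coefficients are
regular for $0<|q|,|t|<1$ with $q\ne t$.

By (R4), $G(x,y)=N(0,x,y)$ has total degree $3$, and its leading form is
$F[x+y]/\gamma=x^3+y^3+(1+\chi)xy(x+y)$. By Theorem \ref{thm-vanish} it
vanishes at the four special points. Three of these give
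$G(1,y)=g(y):=(y-q_1)(y-q_2)(y-\kappa)$. Symmetry, the leading form and the
fourth point then force
\begin{multline}\label{eq-G}
G(x,y)=g(x)+g(y)-g(1)\\
+(x-1)(y-1)\bigl(1-\kappa+(1+\chi)(x+y-q_1-q_2)\bigr).
\end{multline}
By the inversion symmetry, the coefficient of $T^3$ in $N$ is $(xy)^3\bar G$,
up to sign and a monomial in $q,t$. Finally, at $T=-1/x$ we have $T_S=1$ for
the pair $S$ indexing $\pm\sqrt x$. So (R3) gives $I(J)=F[x-1/x]$ there, that
is,
\begin{equation}\label{eq-point}
x^3N(-1/x,x,y)=(x-1)(x-q_1)(x-q_2)(x-q_1y)(x-q_2y)(x-\kappa y).
\end{equation}
This is an identity of polynomials, so it also applies at $x=0$.

\emph{Solving the equations.} Now specialize, so that $|q_1|<1<|q_2|$ and
$\kappa\ne1$. The hypothesis makes $N$ vanish identically in $T$. Hence $G$,
$(xy)^3\bar G$ and the right side of \eqref{eq-point} all vanish, the last
also with $x$ and $y$ exchanged. These conditions are symmetric in $q_1,q_2$.
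Since $|q_1|\ne|q_2|$, none of $q_1+q_2$, $\chi$ and $\chi+\kappa$ is zero.

If $x=1$, then $g(y)=0$, as required. If $x=q_1$, then
$G=(y-1)(y-q_2)(y-\rho)$ with $\rho=\kappa+(1-q_1)\chi$. A solution
$y\notin\{1,q_2\}$ would need both $y=\rho$ and $y\bar\rho=1$. But
\[
\rho\bar\rho-1=(1-q_1)(1-q_1^{-1})\chi(\chi+\kappa)/\kappa^2\ne0.
\]
By symmetry it remains to exclude $x,y\notin\{1,q_1,q_2\}$. In that case
\eqref{eq-point} says that each of $x,y$ is $q_1$, $q_2$ or $\kappa$ times the
other. Up to symmetry there are three possibilities.
\begin{itemize}
\item $x=y=0$. Here $G(0,0)=-\kappa(1+\kappa)-(q_1+q_2)(\chi+\kappa)$, which
is $-t^{-3}$ times the left side of \eqref{eq-exc}.
\item $\kappa=-1$ and $y=-x$. Here $G=(q_1+q_2)(\chi+\kappa)(x^2-1)\ne0$.
\item $q_2=q_1^{-2}$ and $x=q_1y\ne0$. Here
$G=(1+q_1)(y-1)(q_1y-1)(uy-v)$, with
\[
u=q_1^{-4}(1+q_1^3+q_1^5+q_1^6),\qquad
v=q_1^{-2}+q_1^{-6}(1-q_1+q_1^2)(1+q_1^3+q_1^6).
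\]
So $G=\bar G=0$ would imply $u\bar u=v\bar v$. However,
\[
v\bar v-u\bar u=q_1^{-8}(1-q_1)^2(1+q_1^2)(1+q_1^6)(1+q_1^3+q_1^6),
\]
and all zeros of this expression lie on the unit circle.
\end{itemize}
Each possibility is thus excluded.
\end{proof}

For the parameters $\pm1,\pm\sqrt t$, the integral $I^{(n)}(P_\lambda)$
vanishes unless the $2n$ parts of $\lambda$ all have the same parity
\cite[Section 4]{RV}, and such partitions are balanced. The theorem of the
introduction now follows from Theorems \ref{thm-vanish}, \ref{thm-values} and
\ref{thm-other}.

\begin{cor}
For $n\ge2$,
\begin{multline*}
C^-_{321}(t)\,I^{(n)}(P_{321};\pm\sqrt t,\pm\sqrt b)
=t^2(q-t)(1-q)(1-t)(b-1)(b-q)(b-qt)\\
\times\frac{(1-t^{2n})(1-q^2t^{2n})(1-t^{2n-2})}
{(1-bqt^{2n-1})(1-bt^{2n-2})(1-bqt^{2n-2})}.
\end{multline*}
\end{cor}

\begin{proof}
When $x=1$, (R3) shows that \eqref{eq-N} is even in $T$. Hence
$N(T,1,y)=(1+T)(1+q_1T)(1+q_2T)g(y)$.
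\end{proof}

\begin{rem}
The hypothesis $q\ne t$ in Theorem \ref{thm-other} is necessary, by
\cite[Proposition 9.3]{LRW}. For $0<|q|,|t|<1$ with $q\ne t$, the only case we
leave undecided is the quadruple $(0,0,0,0)$ on the curve where
\eqref{eq-exc} fails.
\end{rem}

\section{A branching rule}\label{sec-branch}

In this section the parameters are $\pm\sqrt t,\pm\sqrt q$, with
$t_0=\sqrt t$. Thus $Z=\kappa T^2$. Fix a rectangle $R=m^r$, and let
$\zeta=q_1^{m-1}q_2^{r-1}$ be its corner cell.

\begin{thm}\label{thm-branch}
We have $P_{m^r}=\sum_\lambda f_\lambda\tilde K_{m^r-\lambda}$, summed over
the $\lambda\subset m^r$ with empty $2$-core, where $m^r-\lambda$ is the
complementary partition and
\[
f_\lambda=\kappa^{|\lambda|/2}\pi^\ev_\lambda\Omega_\lambda\,
\frac{C^-_\lambda(t)\,C^0_\lambda(q^{-m})}
     {C^-_\lambda(q)\,C^0_\lambda(q^{1-m}/t)}\,
\frac{\{\kappa\,\cC^\ev_\lambda/(\zeta^2Z)\}}{\{\cC^\od_\lambda/(\zeta^2Z)\}}.
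\]
\end{thm}

By \cite[Lemma 2.2]{LRW}, this coefficient is $f_\lambda(q^{-m},t^r/T;q,t)$ in
the notation of \cite[Conjecture 1.4]{LRW}. (The second argument is printed
there as $q^r/T$. The case $m^r=1^2$ shows that $t^r/T$ is meant.) We will
prove that the sum has no poles in $T$.

Throughout, $\mu=R-\lambda$, $B=B_\mu$ and $\alpha=q_1^m+q_2^r$. We have
$B_\lambda=\zeta(\bar B_R-\bar B)$ and $MB_R=1-\alpha+\kappa\zeta$. So
\eqref{eq-T} and \eqref{eq-C} give
\begin{align}
\cT_\lambda&=\cT_R+\cT_\mu-\alpha\bar B-\kappa\bar\alpha B,\label{eq-Tc}\\
\cE_\mu:=\zeta^2\bar\cC_\lambda
&=\kappa\,\cC_\mu-M_+B^{[2]}+\alpha B+B_R.\label{eq-E}
\end{align}
We also use two formulas from \cite[Section 2]{R05}:
\begin{equation}\label{eq-comp}
P_{R/\mu}=\kappa^{|\lambda|}
\frac{C^0_\lambda(q^{-m})}{C^0_\lambda(q^{1-m}/t)}\,Q_\lambda,\qquad
C^-_\mu(t)=\frac{C^-_R(t)\,C^-_\lambda(t)}
{C^0_\lambda(t^r)\{q^{m-1}t\bar B_\lambda\}}.
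\end{equation}
In (R5) we may take $s=\sqrt t$, and it becomes
\begin{equation}\label{eq-K}
\frac{\tilde K_\mu}{k_\mu}
=\sum_{\nu\subset R}u_\nu\frac{P^*_\nu[X_\mu]}{\Gamma_\nu}P^*_\nu,\qquad
k_\mu=\frac{(\sqrt t/T)^{|\mu|}t^{n(\mu)}\Gamma_\mu}{C^-_\mu(t)\{Z\cC_\mu\}}.
\end{equation}
Here $u_\nu$ is a unit of $\F[T^{\pm1}]$, only $\nu\subset\mu$ contribute, and
\begin{equation}\label{eq-X}
\Gamma_\mu=\{Z(1+\kappa^{-1})B^{[2]}\},\qquad
X_\mu=X_0+\frac{(q-1)T}{\sqrt t}\,(B-\bar B/Z).
\end{equation}

Given a cell $\omega$, let $\iota(\xi)=\omega/\xi$, a half-turn of
$\mathbb Z^2$. Call two partitions \emph{equivalent} if they have the same
value of $B-\omega\bar B$. Their alphabets then agree at $Z=1/\omega$.

\begin{lem}\label{lem-blocks}
\leavevmode
\begin{enumerate}
\item[(a)] Each equivalence class consists of the partitions
$\mu_\emptyset\sqcup\bigsqcup_{i\in J}O_i$, where the $O_i$ are disjoint
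$\iota$-stable sets of cells, called \emph{blocks}, and $J$ is arbitrary.
\item[(b)] The number of blocks contained in $\mu$ is $[\omega]\cC_\mu$.
\item[(c)] If this number is positive, and $\eta\in\mu$ satisfies
$\iota\eta\in\{\eta,\eta/\kappa\}$, then $\eta$ lies in a block.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\hat\mu\subset\mathbb Z^2$ consist of $\mu$ and all points that are not
cells. The function $\phi=1_{\hat\mu}-1_{\hat\mu}\circ\iota$ is a complete
invariant of the class. Both $1_{\hat\mu}$ and $-1_{\hat\mu}\circ\iota$ weakly
decrease along rows and columns, so each is constant on every edge-connected
component of $\phi^{-1}(0)$. Thus $\hat\mu$ is the union of $\phi^{-1}(1)$ and
an $\iota$-stable family of such components. Conversely, every such union is
an order ideal with the same $\phi$. This proves (a), the blocks being those
$\iota$-orbits of components that consist of cells.

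The components of the skew shape $\hat\mu\cap\iota\hat\mu$ occupy disjoint
intervals of rows, and $\iota$ reverses their order. The top and bottom
components, which may coincide, are infinite. The others are finite and lie in
$\mu$, and their orbits are the blocks in $\mu$. In (c), the component of
$\eta$ is $\iota$-stable. It is therefore the middle one of at least three,
and is finite.

Each component except the bottom one has exactly one point $x$ with no
neighbor in the component below it or to its left. These are precisely the
points with $x=(\mu'_j,j)$ and $\iota x=(i,\mu_i)$ for some $i,j\ge1$. They
correspond to the solutions of $\omega=q_1^{\mu_i+j-2}q_2^{\mu'_j+i-2}$. The
condition $(i,j)\in\mu$ says that $x$ lies weakly below $\iota x$. It selects
one component from each orbit of finite components, and no infinite one. This
proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-branch}]
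\emph{The points $T=0,\infty$.} The function $\tilde K_\mu$ is $P_\mu$ plus
terms of lower degree, and is orthogonal to everything of lower degree. At
$T=0$ and $T=\infty$ the Gram matrix in lower degrees is that of a
nondegenerate Gaussian, so it is invertible and $\tilde K_\mu$ is regular. Let
$\mathcal Of$ be the result of applying $L_0$ to $f[X+X']$ in the alphabet
$X'$. Then $\mathcal O^{-1}$ sends monomials in the $p_k$ to products of
Hermite polynomials. So $\tilde K_\mu=\mathcal O^{-1}P_\mu$ at $T=0$, and
\begin{equation}\label{eq-T0}
P_R=\sum_\mu L_0(P_{R/\mu})\,\tilde K_\mu\big|_{T=0}.
\end{equation}

By \eqref{eq-comp} and Theorem \ref{thm-vanish}, only balanced $\lambda$
contribute. For these, Theorem \ref{thm-values} and \eqref{eq-inf} give
$f_\lambda=L_\infty(P_{R/\mu})$ at $T=\infty$. Replacing $q_i$ by $-q_i$ in
\eqref{eq-C} shows that
$\kappa(\cC_\lambda^\ev-\cC_\lambda^\od)+B^\ev_\lambda-B^\od_\lambda$ vanishes
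to second order at $q_1=q_2=1$. Hence the product of the terms of
$\cC^\ev_\lambda$, divided by that of $\cC^\od_\lambda$, is
$\varpi_\lambda^{-1}$. It follows that $f_\lambda=L_0(P_{R/\mu})$ at $T=0$,
and so
\begin{equation}\label{eq-f}
f_\lambda=L_0(P_{R/\mu})\,\{Z(\kappa^{-1}\cE^\ev_\mu-\cE^\od_\mu)\}.
\end{equation}
The ratio $\bar f_\lambda/f_\lambda$ is independent of $T$, and these two
values show that it equals $1$.

By \eqref{eq-T0}, it now suffices to show that
$\sum f_\lambda\tilde K_\mu$ has no pole with $T\ne0,\infty$. By \eqref{eq-K}
and \eqref{eq-f}, such a pole has $Z=1/\omega$, where $\omega$ occurs in some
$\cC_\mu$ or $\cE_\mu$. In particular $\omega$ and $\zeta^2/\omega$ are cells.

\emph{Even $\omega$.} We show that each term is regular. The pole of
$\tilde K_\mu$ has order at most $[\omega]\cC_\mu$. The coefficient
$f_\lambda$ is regular, and by \eqref{eq-E} it vanishes to order
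\[
[\kappa\omega]\cE_\mu\ge[\omega]\cC_\mu-[\kappa\omega](M_+B^{[2]}).
\]
The last coefficient is $1$ if $\kappa\omega\in\{\eta^2,\kappa\eta^2\}$ for
some $\eta\in\mu$, and $0$ otherwise. So we may assume that such an $\eta$
exists and that $[\omega]\cC_\mu>0$. We then need one zero of
$P^*_\nu[X_\mu]\,\Gamma_\mu/\Gamma_\nu$ for each $\nu\subset\mu$. If
$\eta\notin\nu$, then $\Gamma_\mu/\Gamma_\nu$ supplies it. If $\eta\in\nu$,
then $P^*_\nu[X_\mu]$ does, since by Lemma \ref{lem-blocks}(c) the partition
$\mu$ is equivalent to one that omits $\eta$.

\emph{Odd $\omega$.} We show that the sum over each equivalence class is
regular. Now $\iota$ reverses parity, so every block has equally many even and
odd cells, and $\delta$ is constant on a class. Fix a class that occurs in the
sum. Let $O_1,\dots,O_d$ be its blocks inside $R$, and write $\mu_J$ for its
members inside $R$, where $J\subset\{1,\dots,d\}$. Put $v_J=f_\lambda k_\mu$
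for $\mu=\mu_J$. Apply Lemma \ref{lem-blocks} to $\mu$ and $\omega$, and also
to $\lambda$ and $\zeta^2/\omega$. This gives $[\omega]\cC_\mu=|J|$ and
$[\omega]\cE_\mu=d-|J|$. So every $v_J$ has a pole of order $d$ in the local
parameter $\epsilon=Z\omega-1$.

By \eqref{eq-comp}, \eqref{eq-K} and \eqref{eq-f}, $v_J$ is a monomial times
$(-1)^{|\lambda|/2}\{\cW_J\}/C^-_R(t)$, where
\[
\cW_J=\bar\alpha B_\lambda-\cT^\ev_\lambda
+Z\bigl(\kappa^{-1}\cE^\ev_\mu-\cE^\od_\mu-\cC_\mu+(1+\kappa^{-1})B^{[2]}\bigr).
\]
The part of $\cW_J$ free of $Z$ has no constant term. Write
$\langle\sum n_ww\rangle=\prod(w^{-1/2}-w^{1/2})^{n_w}$. Since
$\bar v_J=v_J$, the monomial is determined, and
\[
v_J/v_\emptyset=(-1)^{|\mu_J/\mu_\emptyset|/2}\langle\cW_J-\cW_\emptyset\rangle.
\]
This ratio is a rational function of $Z$. By \eqref{eq-Tc} and \eqref{eq-E},
up to a summand independent of $J$,
\begin{multline}\label{eq-W}
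\cW_J=-\cT^\ev_\mu-Z(1+\kappa)\cC^\od_\mu+Z(q_1+q_2)B^{[2]}\\
+(\alpha\bar B+\kappa\bar\alpha B)^\ev-\kappa^{-1}\alpha\bar B
+Z\kappa^{-1}(\alpha B)^\ev-Z(\alpha B)^\od.
\end{multline}
This has degree at most two in the indicators $x_i=1_J(i)$. Hence
\[
v_J/v_\emptyset=\prod_{i\in J}a_i\prod_{i,j\in J,\ i<j}b_{ij}
\]
for certain functions $a_i,b_{ij}$ of $Z$. We claim that
\begin{equation}\label{eq-ab}
a_i=-1+O(\epsilon),\qquad b_{ij}=1+O(\epsilon^2).
\end{equation}

Let $\beta_i$ be the sum of the cells of $O_i$, so that
$\bar\beta_i=\beta_i/\omega$. Let $\Delta$ denote the change when $O_i$ is
added to $\mu_\emptyset$. At $Z=1/\omega$, equations \eqref{eq-T} and
\eqref{eq-C} give
\[
\Delta\cT+\kappa Z\Delta\cC+\overline{Z\Delta\cC}=M_+Z\beta_i^{[2]}.
\]
Take the even part, remembering that $Z$ is now odd, and substitute in
\eqref{eq-W}. The result is
\[
\Delta\cW\big|_{Z=1/\omega}=\bar\cP-\cP,\qquad
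\cP=\omega^{-1}\Delta\cC^\od+(\kappa^{-1}\alpha\bar\beta_i)^\ev.
\]
The first summand of $\cP$ has constant term $1$, by Lemma
\ref{lem-blocks}(b). It has rank $|O_i|/2$, because $\Delta\cC$ vanishes at
$q_1=q_2=-1$. The second summand has even rank $|O_i|$. It has no constant
term, because $q_1^m/\kappa$ and $q_2^r/\kappa$ are not cells. So
$\langle\bar\cP-\cP\rangle=(-1)^{|O_i|/2-1}$. Since $\Delta\cW$ contains
neither the monomial $1$ nor the monomial $Z\omega$, this is the limit of
$\langle\Delta\cW\rangle$. The first half of \eqref{eq-ab} follows.

Next put $z=Z\omega$ and $\cY=(M\beta_i\bar\beta_j)^\ev$, so that
$\bar\cY=\cY/\kappa$. The coefficient of $x_ix_j$ in \eqref{eq-W} is
$2\cY-z(\cY+\bar\cY)$. The polynomial $\cY$ has rank zero. It has no constant
term, since the part of $\cW_J$ free of $Z$ has none. Therefore
\[
b_{ij}=\frac{\langle\cY\rangle^2}{\langle z\cY\rangle\langle z^{-1}\cY\rangle}.
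\]
This equals $1$ at $z=1$ and is invariant under $z\mapsto1/z$, which completes
the proof of \eqref{eq-ab}.

By \eqref{eq-ab}, $(-1)^{|J|}v_J/v_\emptyset$ is a polynomial in
$\epsilon x_1,\dots,\epsilon x_d$ whose coefficients are regular at
$\epsilon=0$. The same holds for $\tilde K_{\mu_J}/k_{\mu_J}$ by \eqref{eq-K}.
Indeed, no $\Gamma_\nu$ vanishes at an odd $\omega$, and by \eqref{eq-X} each
block changes $p_k[X_\mu]$ by a multiple of $\epsilon$ that is independent of
$J$. An alternating sum over $J$ kills every monomial that omits one of the
$x_i$. Hence
\[
\sum_Jv_J\,\tilde K_{\mu_J}/k_{\mu_J}=v_\emptyset\cdot O(\epsilon^d),
\]
which is regular. The sum in the theorem is therefore independent of $T$, and
by \eqref{eq-T0} it equals $P_R$.
\end{proof}

\end{document}
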